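\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\T}{{\bf T}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\II}{\mathrm{II}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rems}[prop]{Remarks}

\begin{document}
\title{\bf On Real Amoebas of maximal curvature in any codimension\footnote{AMS Classification 14P05, 14M25, 53C42. Keywords: Real Algebraic Varieties, Amoebas, Total Curvature, Hadamard Products.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a real algebraic variety $X\subset(\C^*)^n$, the total curvature of the real amoeba is bounded by the degree of the conormal Gauss map. Passare and Risler showed that a non-singular plane curve attains this bound exactly when it is a simple Harnack curve. We treat every dimension and codimension, with arbitrary singularities: the bound is attained if and only if $X$ is a Hadamard product of hypersurfaces of subtori which attain it. When $X$ has a smooth transverse toric compactification with finite Gauss map, the extremal varieties are precisely the Cartesian products of simple Harnack curves and hyperplanes.
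\end{abstract}

\section{Introduction}

Let $X\subset\T=(\C^*)^n$ be an irreducible algebraic variety of dimension $k\geq1$, stable under complex conjugation and possibly singular. Unless otherwise stated, we assume that $X$ is not invariant under a subtorus of positive dimension. For a hypersurface, this means that the Newton polytope $\Delta$ has dimension $n$. The {\it real amoeba} of $X$ is the image of the real part $\R X$ under $\Log: z\mapsto(\log|z_1|,\dots,\log|z_n|)$. Its normalized total curvature $\tau(X)$ is at most an integer $d(X)$, equal to $|\chi(X)|$ when $X$ is smooth (Section \ref{s2}). We ask when $\tau(X)=d(X)$.

For a smooth plane curve transverse to the toric boundary, Passare and Risler \cite{PR} proved that this happens if and only if $X$ is a simple Harnack curve in the sense of Mikhalkin \cite{M}. Bertrand, L\'opez de Medrano and Risler \cite{BLR} extended the inequality to hypersurfaces. Brugall\'e, Mikhalkin, Risler and Shaw \cite{BMRS} then showed that for $n\geq3$, a hypersurface with smooth transverse closure and totally real logarithmic Gauss map is a hyperplane. They proposed the study of higher codimension, where products were the only examples known to them.

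In this paper we solve the problem of maximal curvature in higher codimension, in the following sense.
\begin{itemize}
\item With no further hypothesis, $\tau(X)=d(X)$ if and only if $X$ is a Hadamard product of hypersurfaces of subtori with the same property (Proposition \ref{easy} and Theorem \ref{main}). In particular $X$ lies in a translate of a subtorus of dimension at most $2k$. There are smooth examples which are not Cartesian products.
\item If $X$ is strongly non-singular (Definition \ref{sns}, which extends the hypotheses of \cite{PR} and \cite{BMRS} to any codimension), then $\tau(X)=d(X)$ if and only if $X$ is a Cartesian product of simple Harnack curves and hyperplanes (Theorem \ref{smooth}).
\end{itemize}
The first result reduces the general problem to hypersurfaces; it does not list the singular ones. The second is a complete list, and uses \cite{PR} and \cite{BMRS} to identify the factors. The main point of the proof is that a real amoeba of maximal curvature is strictly convex somewhere. This forces the second fundamental form to split along subtori.

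\section{Curvature and the conormal Gauss map}\label{s2}

Let $V=\C^n$ be the Lie algebra of $\T$, $W$ its dual, and $X^\circ$ the smooth part of $X$. ``General'' will mean ``outside a proper algebraic subset''. For $x\in X^\circ$, let $T_x\subset V$ be the tangent space of a local branch of $\log X$, and $N_x\subset W$ its annihilator. Set
\[ \Lambda=\{(x,u): x\in X^\circ,\ u\in N_x\},\qquad \gamma:\Lambda\to W,\quad \gamma(x,u)=u. \]
The variety $\Lambda$ is smooth and irreducible of dimension $n$, and $\gamma^{-1}(u)$ is the set of critical points of $\langle u,\log z\rangle$ on $X^\circ$. For a hypersurface, the projectivization of $\gamma$ is the logarithmic Gauss map.

Let $d(X)$ be the degree of $\gamma$ (zero if $\gamma$ is not dominant). It is also known as the maximum likelihood degree. If $X$ is smooth, then $d(X)=(-1)^k\chi(X)$ (\cite{FK}; \cite{H1}, Theorem 1).

Let $\II_x:T_x\times T_x\to V/T_x$ be the second fundamental form of $\log X$. For $u\in N_x$, the form $Q_{x,u}=\langle u,\II_x\rangle$ is the Hessian of $\langle u,\log z\rangle$ at $x$. Hence the critical set of $\gamma$ is
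\[ R=\{(x,u)\in\Lambda:\ \det Q_{x,u}=0\}. \]
We say that an irreducible subvariety $E\subset\Lambda$ is {\it contracted} if $\dim\gamma(E)<\dim E$. The next lemma holds for any irreducible subvariety of a torus. See \cite{W} for its last assertion in abelian varieties.

\begin{lem}\label{contr}
If $E$ is contracted, then $\gamma(E)\subset m^\perp$ for some non-zero $m\in\Z^n$. In particular, $d(X)=0$ if and only if $X$ is invariant under a subtorus of positive dimension.
\end{lem}
\begin{proof}
Every point $(x,u)$ of $E$ lies on an irreducible curve $C\times\{u\}\subset E$. The form $\sum u_j\,dz_j/z_j$ vanishes on $C$. At some point of the smooth projective model of $C$, the vector $m$ of the orders of $z_1,\dots,z_n$ is non-zero. Taking the residue there gives $\langle u,m\rangle=0$. So $E$ is covered by the countably many closed sets $\{\langle u,m\rangle=0\}$, and it lies in one of them.

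Finally, $\gamma(\Lambda)\subset m^\perp$ means that $m\in T_x$ for all $x$, i.e., that $X$ is invariant under the one-parameter subgroup defined by $m$.
\end{proof}

Our standing assumption is therefore that $d(X)>0$.

The map $\Log$ immerses $\R X^\circ$ in $\R^n$, with normal bundle $\R\Lambda$. Following Chern and Lashof \cite{CL}, let $\tau(X)$ be the integral of $|\det Q_{x,u}|$ over the unit normal bundle, divided by ${\rm vol}(S^{n-1})$. By the area formula,
\begin{equation}\label{bound}
\tau(X)=\frac1{{\rm vol}(S^{n-1})}\int_{S^{n-1}}{\rm card}\,(\gamma^{-1}(u)\cap\R\Lambda)\,du\ \leq\ d(X).
\end{equation}
For the plane curves of \cite{PR}, $\pi\tau(X)$ is the usual total curvature and $d(X)=2\,{\rm vol}(\Delta)$, so that (\ref{bound}) is the inequality of that paper.

\begin{defi}
The variety $X$ has {\rm maximal curvature} if $\tau(X)=d(X)>0$.
\end{defi}

\begin{lem}\label{real}
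The following conditions are equivalent:
\begin{enumerate}
\item $X$ has maximal curvature.
\item For general real $u$, all points of $\gamma^{-1}(u)$ are real.
\item For every real $u$, all isolated points of $\gamma^{-1}(u)$ are real.
\end{enumerate}
\end{lem}
\begin{proof}
Over a dense Zariski open cone in $W$, the map $\gamma$ is a covering of degree $d(X)$. On the real part of this cone, the number of real preimages is locally constant. Hence 1 and 2 are equivalent, and clearly 3 implies 2. Near an isolated point of a fiber, $\gamma$ is an open map. If $u$ is real, such a point is thus a limit of preimages of general real vectors, so 2 implies 3.
\end{proof}

In particular, maximal curvature is preserved by automorphisms of $\T$ and by real translations. The following lemma is a variant of the theorem of Kummer and Shamovich \cite{KS} that real fibered morphisms of smooth varieties are unramified at real points.

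\begin{lem}\label{ram}
Assume that $X$ has maximal curvature. If the real points of an irreducible component $E$ of $R$ are Zariski dense in $E$, then $E$ is contracted.
\end{lem}
\begin{proof}
Otherwise, at a general real point of the hypersurface $E$, the map $\gamma_{|E}$ is an immersion. Choose real local coordinates $(y,w)$ on $W$ in which the image of this germ of $E$ is $\{w=0\}$, and a real local equation $t$ of $E$. Then $(y,t)$ are coordinates on $\Lambda$, and
\[ \gamma(y,t)=(y,\ t^e h(y,t)),\qquad e\geq2,\quad h(y,0)\not\equiv0. \]
Fix a real $y$ with $h(y,0)\neq0$. After a real change of the variable $t$, the last component is $\pm t^e$, which takes real values at small non-real $t$. These points are isolated in their fibers, contradicting Lemma \ref{real}.
\end{proof}

\section{Hadamard products}

\begin{defi}
Let $S_1,\dots,S_r\subset\T$ be subtori of dimension $\geq2$, and $X_i\subset S_i$ irreducible real hypersurfaces. We say that $X$ is a {\rm Hadamard product} of the $X_i$ if $k=\sum\dim X_i$ and if, for some $a\in(\R^*)^n$, $X$ is the closure of the image of
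\[ \mu:X_1\times\dots\times X_r\to\T,\qquad (x_1,\dots,x_r)\mapsto a\,x_1\cdots x_r . \]
\end{defi}

We write $V_i$ for the Lie algebra of $S_i$. The sum of the $V_i$ need not be direct.

\begin{prop}\label{easy}
If $d(X)>0$ and $X$ is a Hadamard product of hypersurfaces of maximal curvature, then $X$ has maximal curvature.
\end{prop}
\begin{proof}
Let $u$ be real and general, and $(x,u)\in\Lambda$. Then $Q_{x,u}$ is non-degenerate, and $x$ avoids any prescribed proper subvariety of $X$. So $x=\mu(x_1,\dots,x_r)$, where $x_i\in X_i^\circ$ and $\mu$ is a local isomorphism at $(x_1,\dots,x_r)$. The pull-back of $\langle u,\log z\rangle$ is, up to a constant, $\sum\langle u,\log x_i\rangle$. Thus each $x_i$ is a non-degenerate critical point on $X_i$ for the real form $u_{|V_i}$. By Lemma \ref{real} each $x_i$ is real, and so is $x$.
\end{proof}

\begin{thm}\label{main}
If $X$ has maximal curvature, then $X$ is a Hadamard product of hypersurfaces of maximal curvature.
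\end{thm}
\begin{proof}
Call $x\in\R X^\circ$ a {\it convex point} if $Q_{x,u_0}$ is positive definite for some real $u_0\in N_x$. We assume here that a convex point exists; this is proved in Section \ref{s4}. The convex points then form a non-empty open subset of $\R X^\circ$, which is Zariski dense in $X$.

Let $E_1,\dots,E_r$ be the components of $R$ which dominate $X$. For general $x$, their fibers are conical hypersurfaces of $N_x$. The union of these is the zero set of $u\mapsto\det Q_{x,u}$, a non-zero form of degree $k$.

\medskip
a) {\it Each $E_i$ is contracted.} Let $x$ be a general convex point, $u_0$ as above, and $u_1\in N_x$ real. The fiber of $E_i$ does not contain $u_0$, so it meets the line $\{u_1-\lambda u_0\}$. Since $Q_{x,u_0}$ is definite, all the roots of
\begin{equation}\label{pencil}
\det(Q_{x,u_1}-\lambda Q_{x,u_0})=0
\end{equation}
are real. Varying $x$ and $u_1$, we see that the real part of $E_i$ has dimension $k+(n-k-1)=n-1$. It is therefore Zariski dense in $E_i$, and Lemma \ref{ram} applies.

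\medskip
b) {\it The subtori.} Let $V_i\subset V$ be spanned by the integer vectors orthogonal to $\gamma(E_i)$, and let $S_i$ be the corresponding subtorus. By Lemma \ref{contr}, $V_i\neq0$. For general $x\in X$, set
\[ K_i(x)=N_x\cap V_i^\perp,\qquad P_i(x)=T_x\cap V_i . \]
Since $X$ is not $S_i$-invariant, $K_i(x)$ is a proper subspace of $N_x$. It contains the fiber of $E_i$, so it is a hyperplane, equal to that fiber. Consequently the hyperplanes $K_i(x)$ are distinct, $\dim(T_x+V_i)=k+1$, and $P_i(x)$ is a hyperplane of $V_i$.

Let $X_i'$ be the closure of the image of $X$ in $\T/S_i$, and $x'$ the image of $x$. The map $X\to X'_i$ is a submersion at $x$ with kernel $P_i(x)$, and the conormal space of $X_i'$ at $x'$ is $K_i(x)$. For $u\in K_i(x)$, the form $Q_{x,u}$ is the pull-back of the form $Q_{x',u}$ of $X'_i$. By the definition of $V_i$, the set $\gamma(E_i)$ lies in no rational hyperplane of $V_i^\perp$. So $d(X_i')>0$ by Lemma \ref{contr}, and $Q_{x',u}$ is non-degenerate in general (trivially so if $X'_i$ is a point). We get
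\begin{equation}\label{ker}
P_i(x)\subset\ker Q_{x,u}\ \text{ for all } u\in K_i(x),\ \text{ with equality for general } u .
\end{equation}
As $E_i\subset R$, we have $P_i(x)\neq0$, hence $\dim S_i\geq2$.

\medskip
c) {\it For general $x\in X$,}
\begin{equation}\label{split}
T_x=P_1(x)\oplus\dots\oplus P_r(x),\qquad \II_x(P_i(x),P_j(x))=0\quad(i\neq j).
\end{equation}
It is enough to check the first equality at a general convex point. Take $u_1$ general in (\ref{pencil}). The roots are then $r$ distinct numbers $\lambda_i$, and $u_1-\lambda_iu_0$ is a general point of $K_i(x)$. The forms $Q_{x,u_0}$ and $Q_{x,u_1}$ are simultaneously diagonalizable, so $T_x$ is the direct sum of the kernels of the $Q_{x,u_1-\lambda_iu_0}$. By (\ref{ker}) these are the $P_i(x)$.

For the second equality, (\ref{ker}) gives $Q_{x,u}(P_i,P_j)=0$ for $u\in K_i(x)$ and for $u\in K_j(x)$, and these two hyperplanes span $N_x$.

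\medskip
d) {\it The product structure.} Regard vector fields on $X^\circ$ as $V$-valued functions. Let $\xi$ and $\eta$ be local sections of $P_i$ and $P_j$, with $i\neq j$. The derivative $\partial_\xi\eta$ takes values in the fixed space $V_j$, and its class modulo $T_x$ is $\II_x(\xi,\eta)=0$. Hence
\begin{equation}\label{par}
\partial_\xi\eta\in P_j,\qquad \partial_\eta\xi\in P_i,\qquad [\xi,\eta]\in P_i\oplus P_j .
\end{equation}
Each $P_i$ is integrable, being tangent to the fibers of $X\to X_i'$. By (\ref{par}), so is each $\bigoplus_{j\neq i}P_j$. Their first integrals give coordinates $(y_1,\dots,y_r)$, centered at a general real point $a\in X$, in which $P_i$ is tangent to the group of variables $y_i$. By (\ref{par}) again, the mixed derivatives $\partial_{y_i}\partial_{y_j}\log z$ lie in $P_i\cap P_j=0$. Therefore
\[ \log z=\log a+\varphi_1(y_1)+\dots+\varphi_r(y_r),\qquad \varphi_i(y_i)\in V_i,\quad\varphi_i(0)=0 . \]
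The variety $a^{-1}X\cap S_i$ is smooth at $1$. Let $X_i$ be its irreducible component through $1$. It is a real hypersurface of $S_i$, locally parametrized by $\exp\varphi_i$. So $\mu$ maps a neighborhood of $(1,\dots,1)$ isomorphically onto a neighborhood of $a$ in $X$. By irreducibility, $X$ is a Hadamard product of the $X_i$.

\medskip
e) {\it Each $X_i$ has maximal curvature.} A subtorus preserving $X_i$ preserves $X$, so $d(X_i)>0$. Let $U_i=\bigoplus_{j\neq i}P_j(a)$, a real subspace. Consider the points $y\in X_i^\circ$ such that $ay\in X^\circ$, that $\det Q_{ay,u}$ is not identically zero on $N_{ay}$, and that
\begin{equation}\label{tang}
T_{ay}=T_y(X_i)\oplus U_i .
\end{equation}
They form a Zariski open set containing $1$. The critical points $y\in X_i^\circ$ for a general real linear form on $V_i$ lie in this set. At such a point $T_y(X_i)$ is the kernel of the form, so it is real. By (\ref{tang}), $N_{ay}$ is real, and it contains a real $u$ with $Q_{ay,u}$ non-degenerate. Lemma \ref{real} shows that $ay$ is real, and so is $y$.
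\end{proof}

The subtori $S_i$ of this proof, and the $X_i$ up to translation, depend only on $X$. We call the $X_i$ the {\it canonical factors} of $X$.

\begin{cor}\label{2k}
Assume that $X$ has maximal curvature and lies in no translate of a proper subtorus. Then $n\leq2k$. If $n=2k$, the canonical factors are $k$ plane curves and $V=\bigoplus V_i$.
\end{cor}
\begin{proof}
We have $V=\sum V_i$, so $n\leq\sum\dim V_i=k+r\leq2k$.
\end{proof}

\begin{rems}\label{ex}\
\begin{enumerate}
\item Hadamard products cannot be replaced by Cartesian products. Let $p$ be a non-constant real polynomial whose roots are simple and negative, and
\[ X=\{z_1+z_2=z_3+z_4=p(z_5)\}\subset(\C^*)^5 . \]
This smooth threefold is the Hadamard product of the plane curves parametrized by
\[ (t,1-t,1,1,1),\qquad(1,1,t,1-t,1),\qquad(p(t),p(t),p(t),p(t),t). \]
The first two are lines. The third also has maximal curvature, because $tp'(t)/p(t)$ is real only for real $t$. The conormal vectors of $X$ are
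\[ u=\alpha\,(z_1,z_2,0,0,-z_5p'(z_5))+\beta\,(0,0,z_3,z_4,-z_5p'(z_5)), \]
and their restrictions to the three planes are proportional to $\alpha$, $\beta$ and $\alpha+\beta$. So for general $x$, $\det Q_{x,u}$ is a non-zero multiple of $\alpha\beta(\alpha+\beta)$. Thus $d(X)>0$, and $X$ has maximal curvature. For a Cartesian product of two hypersurfaces, this determinant has only two distinct linear factors.
\item Every real $X$ with $d(X)=1$ has maximal curvature. Such varieties are monomial images of $A$-discriminantal varieties (\cite{K}, \cite{H2}). In this case Theorem \ref{main} is close to the known decompositions of dual defective toric varieties (\cite{FI}, \cite{CD}).
\end{enumerate}
\end{rems}

\section{On the existence of a convex point}\label{s4}

The next proposition completes the proof of Theorem \ref{main}. We find the convex point near infinity, using Jung's classical parametrization of a covering branched along coordinate hyperplanes.

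\begin{prop}
If $X$ has maximal curvature, then $X$ has a convex point.
\end{prop}
\begin{proof}
a) We may assume that $z_1,\dots,z_k$ are algebraically independent on $X$. The projection $X\to(\C^*)^k$ is then a finite unramified covering over $\{h\neq0\}$, for some non-zero Laurent polynomial $h$. Choose a unimodular cone inside the normal cone of a vertex of the Newton polytope of $h$. After the corresponding monomial change of $z_1,\dots,z_k$, and division by a monomial, $h$ is a polynomial with $h(0)\neq0$.

The covering is thus unramified over a product of small punctured discs. After a substitution $z_j=t_j^N$ $(j\leq k)$, it has a holomorphic section $t\mapsto x(t)\in X^\circ$. The coordinates of $x(t)$ and their inverses are integral over $\C[t_1^{\pm1},\dots,t_k^{\pm1},1/h]$, hence meromorphic on the full polydisc. Therefore
\[ z_j(t)=t^{m_j}\exp\psi_j(t),\qquad m_j\in\Z^k, \]
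with $\psi_j$ holomorphic near $0$. For $j\leq k$ we have $m_j=Ne_j$ and $\psi_j=0$. This section is not assumed to be real.

Let $A\subset\Z_{\geq0}^k$ be the set of non-zero exponents which occur in some $\psi_j$. Then $A$ spans $\R^k$. Indeed, if a non-zero $\xi\in\Z^k$ were orthogonal to $A$, the non-zero integer vector $(\langle m_j,\xi\rangle)_j$ would lie in every $T_{x(t)}$, and $X$ would be invariant under a subtorus.

Fix real numbers $u_{k+1},\dots,u_n$ outside countably many hyperplanes, so that
\[ \psi:=\sum_{j>k}u_j\psi_j=b_0+\sum_{\alpha\in A}b_\alpha t^\alpha,\qquad b_\alpha\neq0\ \text{ for all }\alpha\in A . \]
For any $u_1,\dots,u_k$ we have, up to a constant,
\begin{equation}\label{height}
\langle u,\log x(t)\rangle=\Big\langle\sum_{j=1}^nu_jm_j,\ \log t\Big\rangle+\psi(t).
\end{equation}

b) Choose $\rho\in\R_{>0}^k$ with coordinates independent over $\Q$. For $i=1,\dots,k$, let $\alpha_i$ be the element minimizing $\langle\rho,\cdot\rangle$ among the elements of $A$ outside the span of $\alpha_1,\dots,\alpha_{i-1}$. Let $(\alpha_i^*)$ be the dual basis. By construction,
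\begin{equation}\label{greedy}
\alpha\in A,\quad\langle\alpha_i^*,\alpha\rangle\neq0,\quad\alpha\neq\alpha_i\quad\Longrightarrow\quad\langle\rho,\alpha\rangle>\langle\rho,\alpha_i\rangle .
\end{equation}
For large $L>0$, introduce coordinates $s\in\C^k$ and numbers $\varepsilon_i>0$ by
\[ \log t=-L\rho+\sum_is_i\alpha_i^*,\qquad\varepsilon_i=e^{-L\langle\rho,\alpha_i\rangle}. \]
The operator $\partial/\partial s_i$ multiplies $t^\alpha$ by $\langle\alpha_i^*,\alpha\rangle$. So (\ref{greedy}) gives, as $L\to\infty$ and uniformly for bounded $s$,
\begin{equation}\label{asym}
\frac{\partial\psi}{\partial s_i}=\varepsilon_i\big(b_{\alpha_i}e^{s_i}+o(1)\big),\qquad
\frac{\partial^2\psi}{\partial s_i\partial s_j}=\sqrt{\varepsilon_i\varepsilon_j}\,\big(\delta_{ij}b_{\alpha_i}e^{s_i}+o(1)\big).
\end{equation}
(For $i\neq j$, neither $\alpha_i$ nor $\alpha_j$ contributes, so the second derivative is both $o(\varepsilon_i)$ and $o(\varepsilon_j)$.)

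\medskip
c) Choose $s^0$ with $b_{\alpha_i}e^{s_i^0}=1$ for all $i$. The map $s\mapsto(b_{\alpha_i}e^{s_i})_i$ is a local isomorphism. By (\ref{asym}), for large $L$ there is a point $s=s^0+o(1)$ at which $\partial\psi/\partial s_i=\varepsilon_i$ for all $i$. Let $x\in X^\circ$ be the corresponding point.

Choose real $u_1,\dots,u_k$ such that $\sum_{j=1}^n u_jm_j=-\sum_i\varepsilon_i\alpha_i$. By (\ref{height}), $(x,u)\in\Lambda$. By (\ref{asym}), the matrix of $Q_{x,u}$ in the basis $(\varepsilon_i^{-1/2}\partial/\partial s_i)$ is ${\rm Id}+o(1)$. It is non-degenerate and $u$ is real, so $x$ is real by Lemma \ref{real}. The $ds_i$ are real linear combinations of $dz_1/z_1,\dots,dz_k/z_k$, so this basis of $T_x$ is real. The matrix is therefore real, and positive definite for large $L$.
\end{proof}

\section{Simple Harnack curves and hyperplanes}

Let $G:X^\circ\to{\rm Gr}(k,V)$ be the map $x\mapsto T_x$. Suppose that the closure $\bar X$ of $X$ in a smooth complete toric variety $Y$ is smooth and transverse to all orbits. For $p\in\bar X$, the infinitesimal action $V\to T_pY/T_p\bar X$ is then onto. Its kernel $\bar G(p)$ extends $G$ to a morphism on $\bar X$. If $p$ lies in the orbit $O_\sigma$ of a cone $\sigma$, then
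\begin{equation}\label{cone}
\sigma\subset\bar G(p).
\end{equation}

\begin{defi}\label{sns}
The variety $X$ is {\rm torically non-singular} if such a $Y$ exists. It is {\rm strongly non-singular} if moreover $Y$ can be chosen so that $\bar G$ is finite.
\end{defi}

The two notions agree for curves. For hypersurfaces we recover the usual hypotheses.

\begin{lem}\label{hyp}
Let $X$ be a strongly non-singular hypersurface, and $X_\Delta$ its closure in the toric variety $Y_\Delta$ of its Newton polytope. Then $X_\Delta$ has smooth intersection with every orbit, and $\bar X\simeq X_\Delta$.
\end{lem}
\begin{proof}
As $\bar X$ misses the fixed points of $Y$, the fan of $Y$ refines the normal fan of $\Delta$, and $\bar X$ is the preimage of $X_\Delta$ under $Y\to Y_\Delta$. Each orbit of $Y_\Delta$ is the image of an orbit of $Y$ by a submersion, which gives the first claim. It follows that $G$ extends to $X_\Delta$. It also follows that $X_\Delta$ is locally the product of a smooth variety and a toric variety, hence normal. The birational morphism $\bar X\to X_\Delta$ is finite because $\bar G$ factors through it, so it is an isomorphism.
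\end{proof}

We use two known results. Let $X$ be a real hypersurface such that $X_\Delta$ is smooth and has smooth intersection with all orbits.
\begin{itemize}
\item If $n=2$, then $X$ has maximal curvature if and only if it is a simple Harnack curve (\cite{PR}, Proposition 3.4 and Theorem 3.5).
\item If $n\geq3$, and the logarithmic Gauss map $X_\Delta\to\C P^{n-1}$ has only real points above real points, then $Y_\Delta=\C P^n$ and $X_\Delta$ is a hyperplane (\cite{BMRS}, Theorem 1.6).
\end{itemize}
For a strongly non-singular hypersurface, $\bar G$ is finite, hence open. As in Lemma \ref{real}, maximal curvature then implies the reality hypothesis of the second statement. Thus {\it a strongly non-singular hypersurface of maximal curvature is a simple Harnack curve or a hyperplane.} Here a hyperplane is $\{1+z_1+\dots+z_n=0\}$, up to automorphism and real translation.

In both cases the stabilizer of $X$ in the torus is trivial. This is clear for a hyperplane. On a simple Harnack curve, $\Log$ is at most two-to-one \cite{MR}. An element $g\neq1$ of the (finite) stabilizer would give, for most $x$, three points $x,\bar x,gx$ with the same image.

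\begin{lem}\label{inherit}
Let $X$ have maximal curvature. If $X$ is torically (resp. strongly) non-singular, so are its canonical factors.
\end{lem}
\begin{proof}
We keep the notation of the proof of Theorem \ref{main}. Let $F=aX_i$, with $a$ general, and let $\bar F$ be its closure in $Y$. The union $Y_i$ of the orbits $O_\sigma$ with $\sigma\subset V_i$ is open in $Y$. It is the product of $\T/S_i$ and of a smooth toric variety $Z_i$ with torus $S_i$.

By (\ref{tang}) and continuity, $\bar G(p)\subset T_a+V_i=K_i(a)^\perp$ for all $p\in\bar F$. By the definition of $V_i$, a given integer vector outside $V_i$ does not lie in $K_i(a)^\perp$ for general $a$. Applying this to the finitely many rays of the fan and using (\ref{cone}), we get $\bar F\subset Y_i$.

So $\bar F$ is a compact component of a general fiber of $\bar X\cap Y_i\to X_i'$. By generic smoothness, this map and its restrictions to the strata $\bar X\cap O_\sigma$ are submersions along $\bar F$. Hence $\bar F$ is smooth and transverse to the orbits of $Z_i$. It remains so in a smooth toric completion of $Z_i$.

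Finally $U_i\cap V_i=0$, so (\ref{tang}) extends to $\bar F$ as $\bar G_X=\bar G_{X_i}\oplus U_i$. If $\bar G_X$ is finite, so is $\bar G_{X_i}$.
\end{proof}

\begin{lem}\label{isog}
Let $X$ be torically non-singular, and a Hadamard product of hypersurfaces $X_i\subset S_i$ with trivial stabilizers. If the sum of the $V_i$ is direct, then $S_1\times\dots\times S_r\to\T$ is injective.
\end{lem}
\begin{proof}
Translate so that $a=1$. Let $S_0$ be a complement of the subtorus $S_1\cdots S_r$, and let $q:\tilde\T=S_0\times\dots\times S_r\to\T$ be the product map, an isogeny. Let $g=(1,g_1,\dots,g_r)$ be in its kernel. Then $\Pi=\{1\}\times\prod X_i$ and $g^{-1}\Pi$ are components of $q^{-1}(X)$.

Let $f_i$ be an equation of $X_i$, with Newton polytope $\Delta_i$. The polynomials $f_i(z)$ and $f_i(g_iz)$ are sections of an ample line bundle on $Y_{\Delta_i}$. As $\dim Y_{\Delta_i}\geq2$, they have a common zero in some orbit. So there are an integer vector $w_i\in V_i$ and a point $\zeta_i\in S_i$ such that the initial form of $f_i$ for $w_i$ vanishes at $\zeta_i$ and at $g_i\zeta_i$. This initial form is the non-zero limit of $t^{-\nu}f_i(t^{w_i}z)$ as $t\to0$, for a suitable $\nu$. Set $w=(0,w_1,\dots,w_r)$ and $\zeta=(1,\zeta_1,\dots,\zeta_r)$.

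Since $Y$ is complete, $(t,z)\mapsto q(t^wz)$ extends to a morphism $\C\times\tilde\T\to Y$. It is transverse to $\bar X$, because the orbits are. So the preimage of $\bar X$ is smooth, of pure dimension $k+1$. The closures of
\[ \{t\neq0,\ t^wz\in\Pi\}\quad\text{and}\quad\{t\neq0,\ t^wz\in g^{-1}\Pi\} \]
are irreducible components of this preimage. Both contain $(0,\zeta)$, by Hurwitz's theorem on limits of zeros. They are therefore equal, so $g\Pi=\Pi$ and $g=1$.
\end{proof}

\begin{thm}\label{smooth}
Let $X$ be strongly non-singular. Then $X$ has maximal curvature if and only if, after an automorphism of $\T$ and a real translation,
\[ X=X_1\times\dots\times X_r\times\{1\}\subset(\C^*)^{n_1}\times\dots\times(\C^*)^{n_r}\times(\C^*)^{n_0},\qquad n_0\geq0, \]
where each $X_i$ is a simple Harnack curve or a hyperplane.
\end{thm}
\begin{proof}
Such products have maximal curvature by Proposition \ref{easy}. Conversely, let $X$ have maximal curvature. By Lemma \ref{inherit}, its canonical factors $X_i$ are strongly non-singular, so they are simple Harnack curves or hyperplanes. By Lemma \ref{isog}, it is enough to show that the sum of the $V_i$ is direct. We may assume $r\geq2$.

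\medskip
a) {\it The map $\mu$ is birational.} If $x=\mu(x_1,\dots,x_r)$ is general, then $xx_i^{-1}X_i$ is the unique component of $X\cap xS_i$ through $x$. Since $X_i$ has trivial stabilizer, $x$ determines $x_i$.

\medskip
b) Let $\PP_i$ be the projective space of hyperplanes of $V_i$, and $\PP=\prod\PP_i$. Define closed subsets $B\subset B_i\subset B_{ij}$ of $\PP$ (for $i\neq j$) as the sets of $H=(H_1,\dots,H_r)$ for which, respectively,
\[ \sum_lH_l,\qquad V_i+\sum_{l\neq i}H_l,\qquad V_i+V_j+\sum_{l\neq i,j}H_l \]
is not a direct sum.

For general $x$ we have $K_i(x)\neq K_j(x)$, so $\dim(T_x+V_i+V_j)=k+2$. By (\ref{split}), the point $(P_1(x),\dots,P_r(x))$ is not in $B_{ij}$, so $B_{ij}\neq\PP$. A component of $B_i$ of codimension one would thus be a component of $B_{ij}$ for every $j\neq i$. As the definition of $B_{ij}$ involves neither $H_i$ nor $H_j$, this component would be stable under a change of any one coordinate, which is absurd. So each $B_i$ has codimension at least $2$.

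Let $\Sigma:\PP\setminus B\to{\rm Gr}(k,V)$ be the morphism $H\mapsto\bigoplus H_l$. It is injective outside $\bigcup B_i$, since there $H_i=\Sigma(H)\cap V_i$.

\medskip
c) {\it The map $\Sigma$ has finite fibers.} Let $\Gamma:\prod\bar X_i\to\PP$ be the product of the Gauss maps, which is finite and surjective, and let $\Omega=\Gamma^{-1}(\PP\setminus B)$. We have $\bar G\circ\mu=\Sigma\circ\Gamma$ on a dense open subset of $\Omega$. Since $\bar G$ is finite, the closure of the graph of $\mu$ in $\Omega\times\bar X$ is finite and birational over the smooth variety $\Omega$. Hence $\mu$ defines a birational morphism $\Omega\to\bar X$.

By b), its restriction to the complement of a subset of codimension at least $2$ has finite fibers, so it contracts no divisor. But a birational morphism onto a dense subset of a smooth variety which has a fiber of positive dimension contracts a divisor (\cite{S}, II.4.4). So $\mu:\Omega\to\bar X$ has finite fibers, and the same is true of $\Sigma\circ\Gamma$ and of $\Sigma$.

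\medskip
d) Suppose that $\sum v_i=0$, with $v_i\in V_i$ not all zero. As $\dim V_i\geq2$, we can choose $H_i\ni v_i$, so $B\neq\emptyset$. Changing one coordinate at a time, we find $H\in B$ and $H'\notin B$ which differ only in one coordinate, say the $i$-th. The sum $U=\sum_{l\neq i}H_l$ is direct, $U\cap H_i\neq0$ and $U\cap H_i'=0$. So $U\cap V_i$ is a line. Every hyperplane $H_i''$ of $V_i$ which does not contain this line satisfies $U\oplus H_i''=U+V_i$. Thus $\Sigma$ has an infinite fiber, contradicting c).
\end{proof}

In the extreme case of Corollary \ref{2k}, the finiteness of $\bar G$ need not be assumed.

\begin{cor}
Let $X$ be torically non-singular and contained in no translate of a proper subtorus, with $n\geq2k$. Then $X$ has maximal curvature if and only if $n=2k$ and $X$ is, in suitable monomial coordinates, a product of $k$ simple Harnack curves.
\end{cor}
\begin{proof}
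If $X$ has maximal curvature, Corollary \ref{2k} shows that $n=2k$, that $V=\bigoplus V_i$, and that the canonical factors are curves. They are simple Harnack curves by Lemma \ref{inherit} and \cite{PR}, and Lemma \ref{isog} applies. The converse is Proposition \ref{easy}.
\end{proof}

\begin{cor}\label{proj}
Let $\bar X\subset\C P^n$ be a smooth irreducible real variety of dimension $0<k<n$, transverse to all coordinate subspaces. Then $X=\bar X\cap\T$ has maximal curvature if and only if $\bar X$ is a hyperplane, or a simple Harnack curve in $\C P^2$.
\end{cor}
\begin{proof}
The variety $\bar X$ meets every coordinate subspace of codimension $k$. By (\ref{cone}), every coordinate $k$-plane $C$ of $V$ is a value of $\bar G$. These planes have no common line, so $d(X)>0$.

If $X$ has maximal curvature, then $\dim(T_x+V_1)=k+1$ for general $x$, so $\dim(C+V_1)\leq k+1$ for all such $C$. A suitable $C$ gives $\dim(C+V_1)=\min(n,k+\dim V_1)$. Since $\dim V_1\geq2$, we get $n=k+1$. Now $\bar G$ is defined by sections of an ample line bundle without common zero, so it is finite, and Theorem \ref{smooth} applies. Conversely, a hyperplane has $d(X)=1$, and the case of curves is \cite{PR}.
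\end{proof}

\begin{rems}\
\begin{enumerate}
\item In Theorem \ref{smooth}, ``strongly'' cannot be replaced by ``torically''. For $\deg p=1$, the threefold of Remarks \ref{ex} is the complement of a hyperplane arrangement, hence torically non-singular \cite{T}.
\item The strict inequality given by Corollary \ref{proj} leaves no uniform gap. Consider the line $z_j=t-b^j$ $(1\leq j\leq n)$, with $b>1$; here $d(X)=n-1$. Put $t=b^js$, with $2\leq j\leq n$, and let $b\to\infty$. The critical point equation tends to
\[ \frac{u_1+\dots+u_{j-1}}{s}+\frac{u_j}{s-1}=0, \]
which has a simple real root for general real $u$. So $\tau(X)\to n-1$, although equality never holds when $n\geq3$. For hypersurfaces near the tropical limit, this phenomenon was found in \cite{BLR}.
\item Without smoothness hypotheses, the factors in Theorem \ref{main} are very diverse. They include the real reduced $A$-discriminants \cite{K} and the generalized simple Harnack curves of Lang \cite{L}. We do not classify them here.
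\end{enumerate}
\end{rems}

\end{document}
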